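\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oD}{\overline{D}}
\newcommand{\e}{\varepsilon}
\renewcommand{\O}{\Omega}

\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[THE LINEAR ISOPERIMETRIC INEQUALITY IN PLANE DOMAINS]
{A REAL VARIABLE CHARACTERIZATION OF THE LINEAR ISOPERIMETRIC INEQUALITY IN PLANE DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize in Euclidean terms the plane domains whose Poincar\'e metric
satisfies a linear isoperimetric inequality or, equivalently, whose covering
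group has exponent of convergence less than one. The criterion is the boundedness
of a real function defined on the pairs of points of the complement. Its
supremum gives upper and lower bounds, both of the best possible order, for the
bottom of the spectrum. The proof relies on a Hardy inequality which is valid,
with an absolute constant, in every plane domain. We deduce two purely metric
characterizations, and a stability theorem which covers pairs of
domains that are not quasiconformally equivalent.
\end{abstract}

\maketitle

\section{Introduction.}

A Riemann surface with its Poincar\'e metric satisfies a \emph{linear
isoperimetric inequality} if the area of every relatively compact region is at
most a fixed multiple of the length of its boundary. This property links
geometry with Potential Theory and Fuchsian groups. It holds if and only if the
bottom of the spectrum of the Laplacian is positive, and also if and only if the
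exponent of convergence of the covering group is less than one (see Theorem
\ref{t:known}).

A plane domain is determined by its complement, so one would like to recognize this
property from the Euclidean geometry of the complement. The size of that set is
not enough to decide. For instance, the unit disk minus the points $1-2^{-n}$
satisfies the inequality, whereas the punctured unit disk minus the points
$2^{-n}$ does not.

There are several partial answers to this problem. The inequality holds when the
boundary is uniformly perfect, a condition studied by Beardon and Pommerenke
(\cite{BP}, \cite{P}); see Ancona \cite{A} and Fern\'andez \cite{F}. In 1990
Fern\'andez and Rodr\'{\i}guez \cite{FR} showed that the inequality survives the removal of a
uniformly separated sequence from such a domain, and that it is quasiconformally
invariant. They also found necessary conditions, concerning the isolated boundary
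points, which are in the spirit of the easy half of our main theorem. Alvarez,
Pestana and Rodr\'{\i}guez \cite{APR} dealt with the removal of more general
separated sets, and solved the problem for Denjoy domains, whose boundary lies on a
line. It is also known that in genus zero the inequality is invariant under
quasi-isometries \cite{CGPR}, and that it can be transferred to a graph built from
the hyperbolic geometry of the surface \cite{MR}. To the best of our knowledge, no
Euclidean characterization valid for all plane domains has been found. Our
aim is to give one.

Our criterion resembles the one with which Portilla, Rodr\'{\i}guez and Tour\'{\i}s
\cite{PRT} treated another global property, Gromov hyperbolicity, for the Denjoy
domains called trains. They test the surface only at a two-parameter family of
points. At each of them they minimize an explicit real function, which represents the cost
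of reaching the real axis, and the property holds precisely when these minima are
bounded. The function arises by trading each hyperbolic quantity for a comparable
sum along a chain of pairs of pants, and stability results are then read off from it.
Our condition has the same sup--inf form. Our parameters are two points $a,b$ of the complement,
which together with $\infty$ determine a pair of pants with three cusps, and the
cost is that of reaching a substantial piece of the boundary. Fermi coordinates take
care of the short closed geodesics. The trigonometric formulas of \cite{PRT}
require symmetry; our sums run along chains of nested dyadic squares.

The central result is Theorem \ref{t:main}. It implies that a domain
$\O=\CC\setminus E$ satisfies a linear isoperimetric inequality if and only if there
is a constant $L\ge1$ such that
\begin{equation}
\label{eq:intro}
\capa\big(E\cap \oD(a,L|a-b|)\big)\ge \frac{|a-b|}{L}
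\qquad\text{for all distinct } a,b\in E ,
\end{equation}
where $\capa$ is the logarithmic capacity. Pommerenke \cite{P} characterized uniform
perfectness by a lower bound for the capacity at all scales. Condition
\eqref{eq:intro} asks for such a bound only at the scales which occur as distances in
$E$. Theorem \ref{t:main} also estimates the bottom of the spectrum from both sides,
and Proposition \ref{p:sharp} shows that the order of neither estimate can be improved.

Theorem \ref{t:metric} gives two further characterizations in which capacity does not
appear. One of them leads to Theorem \ref{t:stab}: the inequality depends only on the
metric space $E$ up to quasisymmetric maps, and not on how it is placed in the plane.

The main tool is Proposition \ref{p:hardy}, a Hardy inequality with no hypothesis on
the domain. As a by-product, Theorem \ref{t:hardy} determines the order of the
classical Hardy constant of a plane domain in terms of the moduli of its annuli.

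Some ingredients come from elsewhere. Capacitary radii were used by Maz'ya and
Shubin \cite{MS} to estimate the bottom of the Euclidean spectrum, and Hardy
inequalities with a capacitary distance were proposed by Maz'ya \cite{M}. The
recursion in Definition \ref{d:dyadic} computes the conductance of a tree, whose
relation with capacity is well known (\cite{BPe}, \cite{Ly}). One step in Lemma
\ref{l:dyadic} is akin to Wolff's inequality \cite{HW}. The last condition in
Theorem \ref{t:metric} was suggested by the work of Benjamini and Schramm \cite{BS} on
limits of planar graphs.

The auxiliary results are proved in Section \ref{s:lemmas}, which uses nothing from
Section \ref{s:main} except Definition \ref{d:Gamma}.

\medskip

\noindent
{\bf Notations.}
Throughout, $\O\subset\CC$ is a domain whose complement $E:=\CC\setminus\O$ has at least
two points. We write $d_E(z)$ for the Euclidean distance from $z$ to $E$, $D(z,r)$ and
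$\oD(z,r)$ for the open and closed Euclidean disks, $\DD:=D(0,1)$, and $dm$ for
Lebesgue measure. Gradients are Euclidean, and $\|\nabla u\|^2:=\int|\nabla u|^2dm$. A
\emph{test function} is a real Lipschitz function with compact support in $\O$,
extended by zero to $\CC$. The letters $c,c_i$ stand for positive absolute constants, and
the value of $c$ may change at each occurrence.

\bigskip

\section{Background in Riemann surfaces and Potential Theory.}

Let $\lambda_\O|dz|$ be the Poincar\'e metric of $\O$, with curvature $-1$, and let
$dA:=\lambda_\O^2\,dm$. The density decreases when the domain grows; in particular,
$\lambda_\O\le 2/d_E$. By Koebe's theorem, every Riemann surface of genus zero which is covered by
$\DD$ is conformally equivalent to one of our domains.

\begin{definition}
The \emph{isoperimetric constant} $h(\O)$ is the infimum of the hyperbolic length of
$\partial G$ divided by the hyperbolic area of $G$, over the relatively compact
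domains $G\subset\O$ with smooth boundary. We say that $\O$ satisfies a \emph{linear
isoperimetric inequality} if $h(\O)>0$. The \emph{bottom of the spectrum} is
$$
\beta(\O):=\inf_{u}\frac{\|\nabla u\|^2}{\int u^2\,dA}\,,
$$
where $u$ runs over the non-zero test functions. We denote by $\delta(\O)$ the exponent
of convergence of the covering group of $\O$.
\end{definition}

The first part of the following statement is due to Cheeger \cite{C} and Buser
\cite{B} (see also \cite{FR}), and the second one to Elstrodt, Patterson and Sullivan
(see \cite{S}).

\begin{theorem}
\label{t:known}
$\,$
\begin{enumerate}
\item[$(1)$] We have $h(\O)^2/4\le\beta(\O)\le c\,h(\O)$.
\item[$(2)$] We have $\beta(\O)=1/4$ if $\delta(\O)\le1/2$, and
$\beta(\O)=\delta(\O)(1-\delta(\O))$ otherwise.
\end{enumerate}
\end{theorem}

The \emph{injectivity radius} $\iota(z)\in(0,\infty]$ is half the infimum of the
hyperbolic lengths of the non-contractible loops through $z$. Unless $\O$ is simply
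connected, it is finite and $1$-Lipschitz for the hyperbolic distance. By the Margulis
lemma (see e.g. \cite[Chapter D]{BeP}) there is an absolute constant $\e>0$, fixed from
now on, such that each component of $\{\iota<3\e\}$ is isometric to an open subset of
the quotient of $\DD$ by a cyclic group, hyperbolic or parabolic. The \emph{thick part}
of $\O$ is $\O_\e:=\{\iota\ge\e\}$.

\smallskip

The \emph{logarithmic capacity} of a compact set $F$ is given by
$$
\log\frac1{\capa F}=\inf_\mu\iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y)\,,
$$
where $\mu$ runs over the probability measures on $F$. If $\capa F>0$, the infimum is
attained by the \emph{equilibrium measure}. Capacity is monotone, continuous along
decreasing sequences of compact sets, and zero on countable sets. A disk of radius $r$
and a segment of length $4r$ both have capacity $r$. If $F$ lies in an open disk $U$ with
Green's function $g$, then
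\begin{equation}
\label{eq:condenser}
\inf_\varphi\|\nabla\varphi\|^2=2\pi\Big(\inf_\mu\iint g\,d\mu\,d\mu\Big)^{-1},
\end{equation}
where $\varphi\in C_c^\infty(U)$, $0\le\varphi\le1$ and $\varphi=1$ in a neighborhood of $F$.
These facts can be found in \cite{L} and \cite{R}.

\smallskip

We also need some metric notions.

\begin{definition}
\label{d:limit}
A \emph{pair} of a closed set $E\subset\CC$ is an ordered pair $(a,b)$ of distinct points
of $E$. Its \emph{size} is $|a-b|$, and we put
$$
E_{ab}:=\Big\{\frac{z-a}{b-a}:\ z\in E\Big\}\,.
$$
A closed set $F\subset\CC$ is a \emph{normalized limit} of a family $\cE$ of closed sets if
there are $E^n\in\cE$ and pairs $(a_n,b_n)$ of $E^n$ such that
$E^n_{a_nb_n}\cup\{\infty\}$ tends to $F\cup\{\infty\}$ in the Hausdorff metric of the Riemann
sphere. When $\cE=\{E\}$ we speak of normalized limits of $E$.
\end{definition}

Recall that the non-empty closed subsets of the sphere form a compact space with the Hausdorff
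metric.

\begin{definition}
Two sequences in $\{0,1\}^\NN$ \emph{split at level} $k\ge0$ if they agree in their first $k$
terms and differ in the next one. Given $0<\theta<1$ and $r>0$, a \emph{$\theta$-Cantor set of
size $r$} is the image of a map $\xi:\{0,1\}^\NN\to\CC$ such that
$$
\theta^{k+1}r\le|\xi(\omega)-\xi(\omega')|\le\theta^k r
$$
whenever $\omega$ and $\omega'$ split at level $k$.
\end{definition}

\begin{definition}
Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $\phi:E\to E'$ is
\emph{$\eta$-quasisymmetric} if, for $x,y,z\in E$ and $t>0$, the inequality $|x-y|\le t|x-z|$ implies
$|\phi(x)-\phi(y)|\le\eta(t)|\phi(x)-\phi(z)|$.
\end{definition}

The inverse of a quasisymmetric map is quasisymmetric (see \cite{TV}).

\bigskip

\section{The main results.}
\label{s:main}

The following functions depend only on the Euclidean geometry of $E$.

\begin{definition}
\label{d:Gamma}
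Let $E\subset\CC$ be a closed set with at least two points. For $z\in\CC$ and $r>0$ we define
$$
R(z,r):=1+\log\frac{r}{\capa\big(E\cap\oD(z,r)\big)}\in[1,\infty]\,,
\qquad
\varrho_E(z):=\inf_{r>0}\,r\,R(z,r)\,.
$$
For each pair $(a,b)$ of $E$ and each $t\ge1$ we define
$$
\Gamma_{ab}(t):=t\,R\big(a,t|a-b|\big)\,.
$$
\end{definition}

The factor $t$ measures how far from the pair we look, and the factor $R$ measures how thin the
part of $E$ that we find is. The functions $\Gamma_{ab}$ are invariant under
similarities. The function $\varrho_E$ is upper semicontinuous, and $\varrho_E\ge d_E$.

\begin{theorem}
\label{t:main}
The domain $\O=\CC\setminus E$ satisfies a linear isoperimetric inequality if and only if
$$
K=K(E):=\sup_{\substack{a,b\in E\\ a\ne b}}\ \inf_{t\ge1}\ \Gamma_{ab}(t)<\infty\,.
$$
More precisely, there are absolute constants $c_1,c_2>0$ such that
\begin{equation}
\label{eq:main}
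\frac{c_1}{K^2}\le\beta(\O)\le\frac{c_2}{\log 2K}\,,
\end{equation}
where both bounds are read as $0$ if $K=\infty$.
\end{theorem}

\noindent
{\bf Remarks.}

$(1)$ The finiteness of $K$ is equivalent to \eqref{eq:intro}. Indeed, if
$\Gamma_{ab}(t)\le2K$, then $t\le 2K$ and $R(a,t|a-b|)\le2K$, which gives
\eqref{eq:intro} with $L=e^{2K}$. Conversely, \eqref{eq:intro} gives
$\Gamma_{ab}(L)\le L(1+2\log L)$.

$(2)$ Theorem \ref{t:known} implies $\beta(\O)\le1-\delta(\O)\le4\beta(\O)$. Hence
\eqref{eq:main} also holds for $1-\delta(\O)$, with $4c_2$ instead of $c_2$.

$(3)$ As an illustration, consider the flute surface with $E=\{x_n\}\cup[0,\infty)$, where
$x_n$ increases strictly to $0$. Only the half-line has positive capacity, so
\eqref{eq:intro} holds if and only if $|x_n|/(x_{n+1}-x_n)$ is bounded. This agrees
with \cite{FR}.

\begin{proof}
By Theorem \ref{t:known}, it is enough to prove \eqref{eq:main}.

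\smallskip

$(1)$ We begin with the lower bound, and we may assume that $K<\infty$. Fix $z\in\O_\e$ and put
$d:=d_E(z)$. Lemma \ref{l:thick} provides a pair $(a,b)$ with $|z-a|=d$ and
$d/\Lambda<|a-b|<\Lambda d$, where $\Lambda$ is an absolute constant. Given $t\ge1$, let
$r:=t|a-b|$. Since $d<\Lambda r$, the disk $\oD(a,r)$ is contained in
$\oD(z,(1+\Lambda)r)$. Therefore
$$
\varrho_E(z)\le(1+\Lambda)\,r\,\big(R(a,r)+\log(1+\Lambda)\big)
\le c\,|a-b|\,\Gamma_{ab}(t)\le c\,d\,\Gamma_{ab}(t)\,.
$$
Taking the infimum in $t$ and using $\lambda_\O\le2/d_E$, we obtain
$$
\lambda_\O\le \frac{cK}{\varrho_E}\qquad\text{on }\O_\e\,.
$$
Now Lemma \ref{l:thin} and Proposition \ref{p:hardy} give, for every test function $u$,
$$
\int_\O u^2\,dA\le c\,\|\nabla u\|^2+c\int_{\O_\e}u^2\,dA
\le c\,\|\nabla u\|^2+cK^2\int\frac{u^2}{\varrho_E^2}\,dm\le cK^2\|\nabla u\|^2,
$$
because $K\ge1$.

\smallskip

$(2)$ We turn to the upper bound. Since $\beta(\O)\le1/4$, we may assume that $K>64$. It suffices
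to show that $\beta(\O)\le c/\log t$ whenever $t\ge8$ and $t^2<K$.

For such a $t$ there is a pair with $\Gamma_{ab}(t)>t^2$, and after a similarity we have $a=0$ and $b=1$.
The set $F:=E\cap\oD(0,t)$ then satisfies
$$
\log\frac t{\capa F}>t-1>3\log t\,.
$$
For $x,y\in F$, the Green's function of $D(0,4t)$ is
$$
g(x,y)=\log\frac{|16t^2-x\bar y|}{4t\,|x-y|}\ge\log\frac t{|x-y|}\,.
$$
By \eqref{eq:condenser} there exists $\varphi\in C_c^\infty(D(0,4t))$, with $0\le\varphi\le1$ and
$\varphi=1$ near $F$, such that $\|\nabla\varphi\|^2\le2\pi/(3\log t)$. Define
$$
\psi(z):=\min\Big\{1,\frac{\log^+(t/|z|)}{\log t}\Big\}\,,\qquad u:=\psi\,(1-\varphi)\,.
$$
Then $u$ is a test function. As $\|\nabla\psi\|^2=2\pi/\log t$, we have
$\|\nabla u\|^2\le6\pi/\log t$.

For $1/2\le r\le1$, integration along rays and the Cauchy--Schwarz inequality give
$$
\Big(\frac1{2\pi}\int_0^{2\pi}\varphi(re^{i\alpha})\,d\alpha\Big)^2
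\le\frac{\log(4t/r)}{2\pi}\,\|\nabla\varphi\|^2\le\frac{\log8t}{3\log t}\le\frac23\,.
$$
So the mean of $u$ on each of these circles is at least $1-\sqrt{2/3}>1/6$. On the other hand,
$\lambda_\O\ge\lambda_{\CC\setminus\{0,1\}}\ge c$ on $\O\cap\oD(0,1)$. Hence
$\int u^2\,dA\ge c$, and $\beta(\O)\le c/\log t$.
\end{proof}

The two sides of \eqref{eq:main} have different orders, but both orders occur.

\begin{prop}
\label{p:sharp}
$\,$
\begin{enumerate}
\item[$(1)$] If $\O=D(0,N)\setminus(\ZZ+i\ZZ)$ with $N\ge2$, then $K\ge N$ and
$\beta(\O)\le c/K^2$.
\item[$(2)$] If $\O=\DD\setminus\{0,\tau\}$ with $0<\tau<1/2$, then $K\ge1/\tau$ and
$\beta(\O)\ge c/\log2K$.
\end{enumerate}
In both cases $K$ is finite.
\end{prop}

\begin{proof}
The lower bounds for $K$ come from the pairs $(0,1)$ and $(0,\tau)$, since finite sets have
zero capacity.

\smallskip

$(1)$ Let $(a,b)$ be a pair. If one of its points is not in $D(0,N)$, then
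$E\cap\oD(a,2|a-b|)$ contains a segment of length $|a-b|$, and $\Gamma_{ab}(2)\le c$. Otherwise
$1\le|a-b|<2N$ and $[N,3N]\subset E\cap\oD(a,4N)$, so that $\Gamma_{ab}(4N/|a-b|)\le cN$.
Thus $K\le cN$.

By periodicity, $\lambda_\O\ge\lambda_{\CC\setminus(\ZZ+i\ZZ)}\ge c$. The function
$\max\{N/2-|z|,0\}$ can be cut off near the lattice points with an arbitrarily small change in
its Dirichlet integral and in its $L^2(dm)$ norm. This gives
$\beta(\O)\le cN^2/N^4\le c/K^2$.

\smallskip

$(2)$ Assign to each $z\in\O_\e$ a pair $(a,b)$ as in Lemma \ref{l:thick}. If
$\{a,b\}=\{0,\tau\}$, then $|z|<(1+\Lambda)\tau$ and $\lambda_\O(z)\le2\Lambda/\tau$. In any other
case we have either $|a|=1$ or $|a-b|\ge1/2$. Then $d_E(z)\ge c\,(1-|z|)$, and so
$\lambda_\O(z)\le c\,\lambda_\DD(z)$. Every test function satisfies
$$
\int_0^{2\pi}u(re^{i\alpha})^2\,d\alpha\le\log(1/r)\,\|\nabla u\|^2\qquad\text{for }0<r<1\,.
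$$
Since $\beta(\DD)=1/4$, we obtain
$$
\int_{\O_\e}u^2\,dA\le\frac c{\tau^2}\int_{D(0,(1+\Lambda)\tau)}u^2\,dm
+c\int u^2\lambda_\DD^2\,dm\le c\log(1/\tau)\,\|\nabla u\|^2 .
$$
Lemma \ref{l:thin} gives $\beta(\O)\ge c/\log(1/\tau)\ge c/\log2K$, and $K$ is finite by
Theorem \ref{t:main}.
\end{proof}

Next we remove capacity from the criterion.

\begin{theorem}
\label{t:metric}
The following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] The domain $\O=\CC\setminus E$ satisfies a linear isoperimetric inequality.
\item[$(2)$] There exists $\theta\in(0,1)$ such that, for every pair $(a,b)$ of $E$, the set
$E\cap\oD(a,|a-b|/\theta)$ contains a $\theta$-Cantor set of size $|a-b|$.
\item[$(3)$] Every normalized limit of $E$ has at least two accumulation points in $\CC$.
\end{enumerate}
Moreover, $(2)$ implies $K\le\theta^{-1}(1+3\log(1/\theta))$. If $K\le K_0<\infty$, then $(2)$
holds with a constant $\theta$ which depends only on $K_0$.
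\end{theorem}

\noindent
{\bf Remarks.}

$(1)$ There is a gap phenomenon here. Either every normalized limit has positive capacity, or one of
them is a countable set with at most one finite accumulation point.

$(2)$ One accumulation point is not enough. If $E=\{0\}\cup\{2^n:n\in\ZZ\}$, then every
normalized limit has a finite accumulation point, and yet $K=\infty$.

\begin{proof}
Assume $(2)$. By Lemma \ref{l:cantor}, the Cantor set has capacity at least
$\theta^2|a-b|$. Hence $\Gamma_{ab}(1/\theta)\le\theta^{-1}(1+3\log(1/\theta))$, and Theorem
\ref{t:main} gives $(1)$.

Assume $(1)$, so that $K\le K_0$ for some finite $K_0$. Let $\cE$ be the family of all closed sets
$E'$ with at least two points and $K(E')\le K_0$. Each of them satisfies \eqref{eq:intro} with
$L=e^{2K_0}$. Let $F$ be a normalized limit of $\cE$, with $E^n_{a_nb_n}$ as in Definition
\ref{d:limit}. Any compact neighborhood of $F\cap\oD(0,L)$ contains
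$E^n_{a_nb_n}\cap\oD(0,L)$ for large $n$, and therefore has capacity at least $1/L$. Letting the
neighborhoods shrink, we get $\capa(F\cap\oD(0,L))\ge1/L$. Thus $F$ is uncountable, and it has at
least two accumulation points. As $E\in\cE$, this proves $(3)$. Lemma \ref{l:limits}, applied to $\cE$, also
gives the last assertion of the theorem.

Finally, $(3)$ implies $(2)$ by Lemma \ref{l:limits}, applied to the family $\{E\}$.
\end{proof}

As in \cite{PRT}, an explicit criterion makes it possible to compare two surfaces without having a
map between them.

\begin{theorem}
\label{t:stab}
Let $\O=\CC\setminus E$ and $\O'=\CC\setminus E'$ be domains, and assume that there is an
$\eta$-quasisymmetric map $\phi$ of $E$ onto $E'$. Then $\O$ satisfies a linear isoperimetric
inequality if and only if $\O'$ does. If $\beta(\O)\ge\beta_0>0$, then $\beta(\O')$ has a positive
lower bound which depends only on $\beta_0$ and $\eta$.
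\end{theorem}

\noindent
{\bf Remark.}
The domains need not be quasiconformally equivalent, even if $\phi$ is bi-Lipschitz. With
$k\in\ZZ$ and $j=0,1,2,\dots$, let
$$
S_1:=\big\{2^k(j+i)\big\}\,,\qquad S_2:=\big\{2^k(j+\tfrac12+i)\big\}\,,\qquad
E:=[0,\infty)\cup S_1\cup S_2\,.
$$
Let $\phi$ be complex conjugation on $S_2$ and the identity on the rest of $E$. This map multiplies distances by
factors between $1$ and $5$. The injectivity radius of $\O$ tends to infinity along the points
$N-i$. That of $\O'$ is bounded, since the punctures of $\O'$ form a separated net for the Poincar\'e
metric of $\CC\setminus[0,\infty)$. Quasiconformal maps preserve the boundedness of the injectivity radius, because
they lift to quasi-isometries of $\DD$.

\begin{proof}
Since $\phi^{-1}$ is quasisymmetric, we only have to prove the last statement. By Theorems
\ref{t:main} and \ref{t:metric}, the set $E$ satisfies condition $(2)$ of Theorem \ref{t:metric} with
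$\theta=\theta(\beta_0)$. Put $H:=\eta(2\theta^{-2})$; notice that $H>\eta(1)\ge1$.

Consider a pair $(a',b')=(\phi(a),\phi(b))$ of $E'$. Let $s:=|a-b|$ and $s':=|a'-b'|$, and let $\xi$
parametrize a $\theta$-Cantor set $F\subset E\cap\oD(a,s/\theta)$ of size $s$. Then
$\phi(F)\subset E'\cap\oD(a',Hs')$.

Fix $x=\xi(\omega)$. For each $j\ge0$, let $y_j$ be the image under $\xi$ of any sequence which splits
from $\omega$ at level $j$. We have
$$
|x-y_j|\le\theta^{-2}|x-y_{j+1}|\,,\qquad
\max\big\{|x-a|,|x-b|\big\}\le\frac{2s}\theta\le2\theta^{-2}|x-y_0|\,.
$$
Consequently, for every $k\ge0$,
$$
s'\le|\phi(x)-a'|+|\phi(x)-b'|\le2H\,|\phi(x)-\phi(y_0)|\le2H^{k+1}|\phi(x)-\phi(y_k)|\,.
$$
Lemma \ref{l:cantor}, applied to $\phi\circ\xi$, gives $\capa\phi(F)\ge s'/(2H^2)$. Hence
$\Gamma_{a'b'}(H)\le H(1+\log(2H^3))$. This bounds $K(E')$, and the result follows from Theorem \ref{t:main}.
\end{proof}

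Our last application concerns the Hardy constant
$$
\mathcal H(\O):=\inf_u\frac{\|\nabla u\|^2}{\int u^2\,d_E^{-2}\,dm}\,.
$$
Let $M(\O)$ be the supremum of $\log(r_2/r_1)$ over the annuli $\{r_1<|z-a|<r_2\}\subset\O$ with
$a\in E$, and let $M(\O):=0$ if there are none. By the results of Ancona \cite{A} and Pommerenke \cite{P},
$\mathcal H(\O)>0$ if and only if $M(\O)<\infty$. Avkhadiev \cite{Av} proved an upper bound of order
$M(\O)^{-2}$, and a lower bound of order $M(\O)^{-4}$, which is the best one known to us. The first of
these is the true order.

\begin{theorem}
\label{t:hardy}
For every domain $\O$ we have
$$
\frac c{(1+M(\O))^2}\le\mathcal H(\O)\le\frac{\pi^2}{M(\O)^2}\,.
$$
\end{theorem}

\begin{proof}
The upper bound is classical. On an annulus as above whose closure lies in $\O$, take
$u(z)=\sin\big(\pi\log(|z-a|/r_1)/\log(r_2/r_1)\big)$ and use $d_E(z)\le|z-a|$.

Assume now that $M:=M(\O)$ is finite, and put $\theta:=e^{-M-1}/8$. For every $x\in E$ and $r>0$ there is
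$y\in E$ with $4\theta r<|x-y|<r/2$. Taking $x$ and $y$ as the two successors of $x$, and repeating the
choice with $\theta r,\theta^2r,\dots$ in place of $r$, we get a family of points as in Lemma \ref{l:cantor}. Thus
$\capa(E\cap\oD(x,r))\ge2\theta^2r$. Given $z\in\O$, we apply this with $x$ a nearest point of $E$ and
$r=d_E(z)$. We obtain
$$
R\big(z,2d_E(z)\big)\le1+2\log(1/\theta)\le2M+8\,.
$$
Hence $\varrho_E\le(4M+16)\,d_E$ in $\O$, and Proposition \ref{p:hardy} gives the lower bound.
\end{proof}

\bigskip

\section{Geometric and dyadic lemmas.}
\label{s:lemmas}

The first two lemmas reduce the study of $\beta(\O)$ to the points which lie near a pair of $E$, at
the scale of that pair. Both use standard arguments; compare the second one with \cite{BP}.

\begin{lemma}
\label{l:thin}
Every test function $u$ satisfies
$$
\int_\O u^2\,dA\le c\,\|\nabla u\|^2+c\int_{\O_\e}u^2\,dA\,.
$$
\end{lemma}

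\begin{proof}
We may assume that $\O$ is not simply connected. The metric of a cyclic quotient of $\DD$ has the form
$dy^2+J(y)^2dx^2$. Here $J(y)=\cosh y$ in the Fermi coordinates based on the closed geodesic, and
$J(y)=e^y$ in the parabolic case. The function $q:=(\sqrt J\,)''/\sqrt J$ equals
$\frac12-\frac14\tanh^2y$ and $\frac14$, respectively. If $f(y)$ is Lipschitz with compact support,
integration by parts gives
$$
\int(f')^2J\,dy=\int\Big(\big((f\sqrt J\,)'\big)^2+q\,f^2J\Big)\,dy\ge\frac14\int f^2J\,dy\,.
$$
We integrate in $x$ and use the conformal invariance of the Dirichlet integral. It follows that
$\int v^2dA\le4\|\nabla v\|^2$ for every test function $v$ supported in $\{\iota<3\e\}$.

Take $v=\chi u$, with $\chi:=\min\{1,\max\{2-\iota/\e,0\}\}$. The function $\chi$ equals $1$ outside
$\O_\e$, vanishes where $\iota\ge2\e$, and is $\e^{-1}$-Lipschitz for the hyperbolic distance. Therefore
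$$
\int_{\O\setminus\O_\e}u^2\,dA\le4\,\|\nabla(\chi u)\|^2
\le8\,\|\nabla u\|^2+\frac8{\e^2}\int_{\O_\e}u^2\,dA\,.
$$
\end{proof}

\begin{lemma}
\label{l:thick}
Let $\Lambda:=e^{\pi^2/\e}$. If $z\in\O_\e$, $d:=d_E(z)$, and $a\in E$ satisfies $|z-a|=d$, then there is
$b\in E$ with $d/\Lambda<|a-b|<\Lambda d$.
\end{lemma}

\begin{proof}
Otherwise $\O$ contains the annulus $\{d/\Lambda<|w-a|<\Lambda d\}$. The circle $\{|w-a|=d\}$ has length
$\pi^2/\log\Lambda=\e$ in the Poincar\'e metric of this annulus, and hence length at most $\e$ in $\O$. It passes
through $z$, and it is not contractible in $\O$ because it winds around $a$. So
$\iota(z)\le\e/2$, a contradiction.
\end{proof}

We now construct a real variable substitute for the Poincar\'e density. For each
$\alpha\in\{0,\frac13,\frac23\}^2$, the squares
$$
2^{-k}\big([0,1)^2+j+(-1)^k\alpha\big)\,,\qquad k\in\ZZ,\ j\in\ZZ^2,
$$
form a \emph{grid}. Since $3\alpha\in\ZZ^2$, each square $Q$ of a grid is the disjoint union of four
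squares of the same grid, its \emph{children}. We write $\ell(Q)$ for the side of $Q$, and $\widehat Q$
for the square of which $Q$ is a child.

\begin{definition}
\label{d:dyadic}
Fix one of the nine grids and an integer $n$. Let $\cQ$ be the set of its squares with
$\ell(Q)\ge2^{-n}$, and $\cQ'$ the set of those with $\ell(Q)>2^{-n}$. If $\ell(Q)=2^{-n}$, we put $C(Q):=1$
when $Q$ meets $E$, and $C(Q):=0$ otherwise. For $Q\in\cQ'$ we define recursively
$$
\Sigma(Q):=\sum_{\widehat P=Q}C(P)\,,\qquad C(Q):=\frac{\Sigma(Q)}{1+\Sigma(Q)}\,.
$$
Finally, we put
$$
w(z)=w_{\alpha,n}(z):=\sum_{Q\in\cQ,\ z\in Q}\frac{C(Q)}{\ell(Q)}\,.
$$
\end{definition}

Clearly $0\le C\le1$, $\Sigma\le4$ and $w\le2^{n+1}$. From $\Sigma=C(1+\Sigma)$ we deduce that, on $\cQ'$,
\begin{equation}
\label{eq:riccati}
C\le\Sigma\le5C\,,\qquad C^2\le\Sigma-C\le5C^2 .
\end{equation}

The next lemma is the heart of the paper. It is the functional form of a linear isoperimetric
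inequality for the metric $w|dz|$, and its constant does not depend on $E$.

\begin{lemma}
\label{l:dyadic}
Let $f\ge0$ be a Lipschitz function with compact support. Assume that no square of the grid with side
$2^{-n}$ meets both $E$ and the support of $f$. Then
$$
\int f\,w^2\,dm\le c\int|\nabla f|\,w\,dm\,.
$$
\end{lemma}

\begin{proof}
Let $f_Q$ be the mean of $f$ on $Q$. By hypothesis, $C(Q)f_Q=0$ for $Q\in\cQ\setminus\cQ'$. Define
$$
B(Q):=\ell(Q)\sum_{P\in\cQ,\ P\supseteq Q}\frac{C(P)}{\ell(P)}\,,
$$
so that $B(Q)\le2$ and $B(Q)=C(Q)+\frac12B(\widehat Q)$. Consider the sums
$$
S:=\sum_{Q\in\cQ}C(Q)^2f_Q\,,\quad\
U:=\sum_{Q\in\cQ}C(Q)B(Q)f_Q\,,\quad\
V:=\sum_{Q\in\cQ}C(Q)\,\big|f_{\widehat Q}-f_Q\big|\,.
$$
The means over the squares of side $2^k$ add up to $4^{-k}\int f\,dm$. Hence every sum in this proof is
absolutely convergent.

\smallskip

$(1)$ By \eqref{eq:riccati} and the definition of $\Sigma$,
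$$
S\le\sum_{Q\in\cQ'}\big(\Sigma(Q)-C(Q)\big)f_Q
=\sum_{Q\in\cQ}C(Q)f_{\widehat Q}-\sum_{Q\in\cQ}C(Q)f_Q\le V .
$$

$(2)$ We use the recursion for $B$, and then replace $f_Q$ by $f_{\widehat Q}$. Since $B\le2$,
$$
U=S+\frac12\sum_{Q\in\cQ}C(Q)B(\widehat Q)f_Q
\le S+V+\frac12\sum_{Q\in\cQ'}\Sigma(Q)B(Q)f_Q\,.
$$
As $\Sigma\le C+5C^2$, the last term is at most $\frac12U+5S$. Since $U$ is finite, we conclude that
$U\le12S+2V\le14V$.

\smallskip

$(3)$ The squares which contain a point $z$ form a chain. Therefore
$$
w(z)^2\le2\sum_{Q\ni z}\frac{C(Q)}{\ell(Q)}\sum_{P\supseteq Q}\frac{C(P)}{\ell(P)}
=2\sum_{Q\ni z}\frac{C(Q)B(Q)}{\ell(Q)^2}\,,
$$
and so $\int fw^2\,dm\le2U\le28V$.

\smallskip

$(4)$ If $P$ is a child of $Q$, the $L^1$ Poincar\'e inequality on $Q$ gives
$$
|f_P-f_Q|\le\frac4{\ell(Q)^2}\int_Q|f-f_Q|\,dm\le\frac c{\ell(Q)}\int_Q|\nabla f|\,dm\,.
$$
Since $\Sigma\le5C$, it follows that
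$$
V\le c\sum_{Q\in\cQ'}\frac{\Sigma(Q)}{\ell(Q)}\int_Q|\nabla f|\,dm\le c\int|\nabla f|\,w\,dm\,.
$$
Together with $(3)$, this proves the lemma.
\end{proof}

\begin{lemma}
\label{l:capacity}
If $Q\in\cQ$ contains $\oD(z,r)$ and $\ell(Q)\le12r$, then
$$
C(Q)\ge\frac1{6R(z,r)}\,.
$$
\end{lemma}

\begin{proof}
We may assume that $E\cap\oD(z,r)$ has positive capacity. Let $\mu$ be its equilibrium measure. For
$P\in\cQ$, let $I(P)$ be the sum of $\mu(P')^2$ over the squares $P'\in\cQ$ with $P'\subseteq P$. We claim that
\begin{equation}
\label{eq:energy}
\mu(P)^2\le C(P)\,I(P)\,.
\end{equation}
This is clear if $\ell(P)=2^{-n}$. If it holds for the children $P_1,\dots,P_4$ of $P$, then
$$
\mu(P)^2\le\Big(\sum_{i=1}^4\sqrt{C(P_i)I(P_i)}\,\Big)^2
\le\Sigma(P)\sum_{i=1}^4I(P_i)=\Sigma(P)\big(I(P)-\mu(P)^2\big)\,,
$$
which is equivalent to \eqref{eq:energy} for $P$. The claim follows by induction. In particular,
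$C(Q)\ge1/I(Q)$.

Now $I(Q)=\iint N(x,y)\,d\mu(x)\,d\mu(y)$, where $N(x,y)$ is the number of squares of $\cQ$ which lie in $Q$ and
contain both $x$ and $y$. Such a square has side at least $|x-y|/\sqrt2$, and $\sqrt2\,\ell(Q)\le17r$.
Thus $N(x,y)\le1+\log_2(17r/|x-y|)$, and
$$
I(Q)\le1+\log_217+\frac{R(z,r)-1}{\log2}\le6R(z,r)\,.
$$
\end{proof}

\begin{prop}
\label{p:hardy}
There is an absolute constant $c$ such that, for every domain $\O=\CC\setminus E$ and every test
function $u$,
$$
\int_\O\frac{u^2}{\varrho_E^2}\,dm\le c\int_\O|\nabla u|^2\,dm\,.
$$
\end{prop}

\noindent
{\bf Remark.}
If $E\cup\{\infty\}$ is uniformly perfect, then $\varrho_E$ is comparable to $d_E$, and this is Ancona's inequality
\cite{A}. If $E$ is the closed unit disk, then $\varrho_E(z)$ is comparable to $|z|\log|z|$, which is the
classical weight for the exterior of a disk.

\begin{proof}
For $n$ large, Lemma \ref{l:dyadic} applies to $f=u^2$ in each of the nine grids, and gives
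$$
\int u^2w^2\,dm\le c\int|u|\,|\nabla u|\,w\,dm\le c\,\Big(\int u^2w^2\,dm\Big)^{1/2}\|\nabla u\|\,.
$$
The left-hand side is finite because $w$ is bounded. Hence
\begin{equation}
\label{eq:hardyn}
\int u^2\sum_\alpha w_{\alpha,n}^2\,dm\le c\,\|\nabla u\|^2\qquad\text{for all large }n\,.
\end{equation}

Fix $z$ and $r$, and take $\ell=2^{-k}$ with $6r<\ell\le12r$. In each coordinate, the endpoints of the
intervals of length $\ell$ given by the three shifts form a partition of $\frac\ell3\ZZ$. A closed
interval of length $2r$ contains at most one point of this set. Therefore $\oD(z,r)$ lies in a square of side
$\ell$ of some grid $\alpha$. By Lemma \ref{l:capacity},
$$
w_{\alpha,n}(z)\ge\frac1{72\,r\,R(z,r)}\qquad\text{for every }n\ge k\,.
$$
Since $r$ is arbitrary,
$$
\frac1{\varrho_E(z)^2}\le72^2\,\liminf_{n\to\infty}\sum_\alpha w_{\alpha,n}(z)^2 .
$$
The result follows from \eqref{eq:hardyn} and Fatou's lemma.
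\end{proof}

It remains to prove the two lemmas on Cantor sets. The first one is a standard construction (compare
\cite{P}).

\begin{lemma}
\label{l:cantor}
Let $0<\theta<1$ and $r>0$.
\begin{enumerate}
\item[$(1)$] Let $\xi:\{0,1\}^\NN\to\CC$ be continuous, with
$|\xi(\omega)-\xi(\omega')|\ge\theta^{k+1}r$ whenever $\omega$ and $\omega'$ split at level $k$. Then the image
of $\xi$ has capacity at least $\theta^2r$.
\item[$(2)$] Assume that $\theta\le1/2$. Let $x_v\in E$ be points indexed by the finite binary words, such that
$$
|x_{v0}-x_v|,\ |x_{v1}-x_v|\le\frac{\theta^kr}2\,,\qquad |x_{v0}-x_{v1}|\ge4\theta^{k+1}r
$$
for every word $v$ of length $k\ge0$. Then $E\cap\oD(x_\emptyset,r)$ contains a $\theta$-Cantor set of size $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Two independent sequences of fair coin tosses split at level $k$ with probability $2^{-k-1}$. So the
image under $\xi$ of the coin-tossing measure has logarithmic energy at most
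$$
\sum_{k=0}^\infty2^{-k-1}\log\frac1{\theta^{k+1}r}=\log\frac1{\theta^2r}\,.
$$

$(2)$ Let $\xi(\omega)\in E$ be the limit of $x_v$ along the initial segments $v$ of $\omega$. If $v$ has length $k$, then
$$
|\xi(\omega)-x_v|\le\frac{\theta^kr}{2(1-\theta)}\le\theta^kr\,.
$$
Hence, if $\omega$ and $\omega'$ split at level $k$, the distance $|\xi(\omega)-\xi(\omega')|$ is at most
$2\theta^kr$ and at least $4\theta^{k+1}r-2\theta^{k+1}r=2\theta^{k+1}r$.
\end{proof}

\begin{lemma}
\label{l:limits}
Let $\cE$ be a family of closed sets such that each of its normalized limits has at least two accumulation
points in $\CC$. Then there is $\theta\in(0,1)$ such that, for every $E\in\cE$ and every pair $(a,b)$ of $E$, the
set $E\cap\oD(a,|a-b|/\theta)$ contains a $\theta$-Cantor set of size $|a-b|$.
\end{lemma}

\begin{proof}
$(1)$ For each $p\ge1$ there is $T=T(p)\ge2$ with the following property. Given $E\in\cE$ and a pair
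$(a,b)$ of $E$ of size $s$, there are pairs $(a_0,b_0)$, $(a_1,b_1)$ of $E$, of sizes $s_0$, $s_1$, such that
\begin{equation}
\label{eq:children}
|a_i-a|\le Ts\,,\qquad \frac sT\le s_i\le\frac s2\,,\qquad |a_0-a_1|\ge p\,(s_0+s_1)\,.
\end{equation}
Suppose not. For each integer $T\ge2$ choose a set and a pair for which this fails. A subsequence of the
normalized sets tends to a normalized limit $F$, which has two accumulation points $x_0\ne x_1$. Choose
$y_i\in F$ with
$$
0<|x_i-y_i|<\frac12\,,\qquad p\,\big(|x_0-y_0|+|x_1-y_1|\big)<|x_0-x_1|\,.
$$
These four points are limits of points of the normalized sets. The approximating points yield
\eqref{eq:children} for large $T$ in the subsequence, which is a contradiction.

Increasing $T$ weakens \eqref{eq:children}. So we can fix $T_1:=T(1)$ and $T_2:=T(4T_1)$ with
$T_2\ge T_1$. We also fix $E\in\cE$.

\smallskip

$(2)$ Let us say that $x\in E$ is \emph{good up to scale $r$} if, for every $0<\sigma\le r$, there is a
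pair $(a',b')$ with size in $[\sigma/T_1,\sigma]$ and $|a'-x|\le2T_1\sigma$. We claim that, for every pair
$(a,b)$ of size $s$, there is a point $x$ which is good up to scale $s$ and satisfies $|x-a|\le2T_1s$.

To see this, apply \eqref{eq:children} repeatedly with $p=1$, keeping the first pair each time. We obtain pairs
$(a^k,b^k)$ of sizes $s^k$, starting from $(a^0,b^0)=(a,b)$, such that
$$
s^k/T_1\le s^{k+1}\le s^k/2\,,\qquad |a^{k+1}-a^k|\le T_1s^k
$$
(the superscripts are indices). The points $a^k$ converge to some $x\in E$, and $|a^k-x|\le2T_1s^k$. Given
$\sigma\le s$, the first $k$ with $s^k\le\sigma$ provides the required pair.

\smallskip

$(3)$ Put $\theta:=1/(8T_1T_2^2)$. We claim that, if $x$ is good up to scale $r$, then there are points
$x_0,x_1$ which are good up to scale $\theta r$ and satisfy $|x_i-x|\le r/2$ and $|x_0-x_1|\ge4\theta r$.

Take $\sigma:=r/(8T_2)$ and a pair $(a',b')$ as in the definition of a good point. Apply
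\eqref{eq:children} to this pair with $p=4T_1$. The new pairs $(a_i,b_i)$ have sizes
$$
\theta r=\frac\sigma{T_1T_2}\le s_i\le\frac\sigma2\,.
$$
By $(2)$ there are points $x_i$, good up to scale $s_i$, with $|x_i-a_i|\le2T_1s_i$. Then
$$
|x_i-x|\le T_1\sigma+T_2\sigma+2T_1\sigma\le\frac r2\,,\qquad
|x_0-x_1|\ge2T_1(s_0+s_1)\ge4\theta r\,,
$$
as claimed.

\smallskip

$(4)$ Given a pair $(a,b)$ of size $s$, let $x_\emptyset$ be the point provided by $(2)$. We iterate $(3)$,
starting with $r=s/2$, and obtain a family of points as in Lemma \ref{l:cantor}. Hence
$E\cap\oD(x_\emptyset,s/2)$ contains a $\theta$-Cantor set of size $s$. This disk is contained in
$\oD(a,s/\theta)$, because $2T_1+1/2\le1/\theta$.
\end{proof}

\end{document}
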